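\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cNi}{\mathcal{N}i}

\title{A short proof of the Kov\'acs--Nagy theorem\\ on the total number of independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cNi(n)$ be the number of values taken by the total number of independent sets on $n$-vertex graphs. Kov\'acs and Nagy proved that $\cNi(n)=O(2^nn^{-0.2075})$, and that $\log_2(2^n/\cNi(n))\le 2^{(1+o(1))\sqrt{\log_2 n}}$ for infinitely many $n$. We give a short, self-contained proof of their theorem. The lower bound on $\cNi(n)$ comes from a single lemma, which corrects binary digits one at a time. As a supplement, we refine both arguments to show that $\log_2(2^n/\cNi(n))$ has order of magnitude $\log^2 n/\log\log n$.
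\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \textit{independent} if no two of its elements are adjacent. The number of such sets, the empty set included, is denoted by $i(G)$ and is also known as the \textit{Fibonacci number} of $G$ \cite{PT}.

Alongside the many extremal questions about this parameter, one can ask which values it takes. Linek \cite{Linek} showed that bipartite graphs already produce every positive integer, and Chan, Heilman and Panova \cite{CHP} recently studied the question for trees, planar graphs and graphs of bounded average degree. Here we restrict only the number of vertices.

\begin{definition}
$\cNi(n):=|\{i(G): G\text{ is a graph on $n$ vertices}\}|$.
\end{definition}

Trivially $\cNi(n)\le 2^n$. Erd\H{o}s and Ern\'e \cite{EE}, working with cliques in the complement, proved that $2^{n-6n^{5/6}}\le \cNi(n)=o(2^nn^{-2/5})$ for large $n$. Kov\'acs and Nagy rediscovered the problem and obtained the following theorem, whose lower bound is much stronger. All logarithms are to base $2$.

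\begin{theorem}[Kov\'acs, Nagy \cite{KN}]\label{thm:KN}
We have $\cNi(n)=O(2^nn^{-0.2075})$, and for infinitely many $n$,
$$\cNi(n)\ge 2^{n-2^{(1+o(1))\sqrt{\log n}}}.$$
\end{theorem}

Neve, Pokrovskiy and Shapiro \cite{NPS} then found a simpler construction, which gives $\cNi(n)\ge 2^{n-4\ln(2)\log^3 n}$ for all large $n$. Our main purpose is to give a proof of Theorem~\ref{thm:KN} that is simpler still. We obtain its lower bound in the following form.

\begin{theorem}\label{thm:lower}
If $n=2^D+D(D-1)$ for an integer $D\ge 2$, then $\cNi(n)\ge 2^{n-\log^2 n}$.
\end{theorem}

This suffices, since $\log^2 n\le 2^{\sqrt{\log n}}$ for large $n$.

As in \cite{KN}, we attach a few vertices to a large independent set, so that $i(G)$ becomes a sum of powers of $2$ in which certain terms carry the binary digits. The closest earlier work is \cite{NPS}. There one already finds the binary addressing used below (pairs of new vertices, sets of sizes $1,2,4,\ldots$ and one switch vertex per digit), as well as the treatment of blocks of digits modulo increasing powers of $2$.

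The obstacle in both papers is that changing one term disturbs many others. In \cite{KN}, the disturbance is made to cancel by a checkerboard pattern on a hypercube grid. In \cite{NPS}, padding sets push it beyond the current block. The sum is then evaluated, about $\log^2 n$ blocks are glued together, the resulting map is shown to be injective, and the blocks are counted through a recurrence. Our observation is that \textit{the disturbance can be ignored}: if a digit is changed through an inclusion-minimal set, then every other term that moves is divisible by a higher power of $2$. So we need neither cancellation nor padding, we never evaluate the sum, and each round settles half of the remaining digits.

Kov\'acs and Nagy asked for the growth rate of $2^n/\cNi(n)$, and Neve, Pokrovskiy and Shapiro asked which power of $\log n$, between $1$ and $3$, describes its logarithm. A little more work shows that the power is $2$.

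\begin{theorem}\label{thm:sharp}
As $n\to\infty$, we have $\cNi(n)=2^{n-\Theta(\log^2 n/\log\log n)}$.
\end{theorem}

Section 2 contains the notation and a counting formula. The upper bound of Theorem~\ref{thm:KN} is proved in Section 3. Section 4 presents the main lemma, and Section 5 iterates it, which completes the proof of Theorem~\ref{thm:KN}. Section 6, on which nothing earlier depends, proves Theorem~\ref{thm:sharp}. We close with an application and an open problem.

\section{Preliminaries, notation}

Graphs are finite and simple, and binary digits are indexed from $0$, starting with the least significant one. We call $G'$ an \textit{extension} of $G$ by $r$ vertices if $G$ is an induced subgraph of $G'$ and $|V(G')|=|V(G)|+r$. Adding an isolated vertex doubles $i(G)$, so $\cNi(n)$ is non-decreasing.

The following formula is a special case of the summation trick of \cite{KN}.

\begin{observation}
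Let $L$ be an independent set of $G$, and let $G'$ be an extension of $G$ in which every new vertex is adjacent to all of $V(G)\setminus L$. For a set $S$ of new vertices, let $f(S)$ be the number of vertices of $L$ with no neighbour in $S$. Then
\begin{equation}\label{eq:sum}
i(G')=i(G)+\sum_{S}2^{f(S)},
\end{equation}
where $S$ runs over the nonempty independent sets of new vertices.
\end{observation}

\begin{proof}
An independent set of $G'$ whose new vertices form the set $S\neq\emptyset$ consists of $S$ and an arbitrary subset of the $f(S)$ vertices just counted.
\end{proof}

\section{Upper bound}

We use the same case distinction as \cite{KN}, with a crude count in place of P\'olya enumeration and entropy estimates.

\begin{observation}\label{obs:cover}
Let $2s\le n$. Every $n$-vertex graph $G$ satisfies $i(G)\le(3/4)^s2^n$ or has a vertex cover of size $2s$.
\end{observation}

\begin{proof}
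If $G$ has $s$ disjoint edges, then $i(G)\le 3^s2^{n-2s}$. Otherwise the endpoints of a maximal matching form a vertex cover of size less than $2s$, which we may enlarge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KN}, upper bound]
Let $s=\lfloor 0.49999\log n\rfloor$. A graph with a vertex cover $C$ of size $2s$ is determined up to isomorphism by the edges inside $C$ and by the number of vertices outside $C$ with each of the $4^s\le n^{0.99998}$ possible neighbourhoods. There are thus at most $2^{2s^2}(n+1)^{4^s}=2^{o(n)}$ such graphs on $n$ vertices. By Observation~\ref{obs:cover},
$$\cNi(n)\le (3/4)^s2^n+2^{o(n)}=O(2^nn^{-0.2075}),$$
because $0.49999\log(4/3)>0.2075$.
\end{proof}

\section{Construction: main part}

The next lemma sets $2^d$ consecutive binary digits of $i(G)$ at the cost of $2d$ vertices, while keeping the lower digits.

\begin{lemma}\label{lem:main}
Let $p\ge0$ and $d\ge1$ be integers and let $t=2^d$. Suppose that $G$ has an independent set $L$ with $|L|\ge p+2t$, and that $a\equiv i(G)\pmod{2^p}$. Then $G$ has an extension $G'$ by $2d$ vertices with $i(G')\equiv a\pmod{2^{p+t}}$.
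\end{lemma}

\begin{proof}
Choose disjoint subsets $P,W_0,\ldots,W_{d-1}$ and $\{v_0,\ldots,v_{t-1}\}$ of $L$, with $|P|=p$ and $|W_k|=2^k$. This takes $p+2t-1$ vertices. Form $G'$ by adding an independent set $R=\{x_0,y_0,\ldots,x_{d-1},y_{d-1}\}$ and joining
\begin{itemize}
\itemsep0em
\item $y_k$ to all of $W_k$, for each $k$;
\item all of $R$ to all vertices of $G$ outside $P\cup W_0\cup\ldots\cup W_{d-1}$.
\end{itemize}
Only edges between $R$ and the vertices $v_j$ will be changed, so \eqref{eq:sum} applies throughout. As $P$ has no neighbours in $R$, we have $f(S)\ge p$ for every $S$, and so $i(G')\equiv a\pmod{2^p}$.

For $0\le j<t$, let $S_j\subseteq R$ contain, for each $k$, the vertex $x_k$ if the $k$-th binary digit of $j$ is $1$, and the vertex $y_k$ if it is $0$. The vertices of $L$ with no neighbour in $S_j$ are those of $P$ and of the sets $W_k$ with $x_k\in S_j$. Hence
\begin{equation}\label{eq:address}
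f(S_j)=p+j.
\end{equation}

We now perform steps $j=0,1,\ldots,t-1$. Step $j$ begins with $i(G')\equiv a\pmod{2^{p+j}}$, and achieves the same congruence modulo $2^{p+j+1}$ by deleting some edges between $v_j$ and $S_j$. When it begins, \eqref{eq:address} still holds, because each $v_{j'}$ with $j'<j$ has kept its edges to the nonempty set $S_j\setminus S_{j'}$.

If already $i(G')\equiv a\pmod{2^{p+j+1}}$, do nothing. Otherwise, take an inclusion-minimal nonempty set $M\subseteq S_j$ with $f(M)=p+j$. Passing to a subset cannot decrease $f$, so by minimality $f(S)>p+j$ for every nonempty $S\subsetneq M$. Delete the edges between $v_j$ and $M$. Since $v_j$ was adjacent to all of $R$, this doubles the terms of \eqref{eq:sum} with $S\subseteq M$ and changes no others. With $f$ taken before the deletion, $i(G')$ therefore grows by
$$\sum_{\emptyset\ne S\subseteq M}2^{f(S)}\equiv 2^{p+j}\pmod{2^{p+j+1}},$$
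which is the required correction.
\end{proof}

\begin{example}
Let $p=0$ and $d=2$, so that $S_0=\{y_0,y_1\}$ and $S_1=\{x_0,y_1\}$. A correction in step $0$ uses $M=S_0$ and adds $1+2+4=7$. A subsequent correction in step $1$ uses $M=S_1$ and adds $2+4+8=14$. Had step $0$ done nothing, it would use $M=\{y_1\}$ and add $2$.
\end{example}

\section{Construction: combination of the rounds}

\begin{proof}[Proof of Theorem \ref{thm:lower} and of Theorem \ref{thm:KN}, lower bound]
Let $N=2^D$ and let $a$ be any integer. Start from the edgeless graph on a set $L$ of $N$ vertices, and apply Lemma~\ref{lem:main} for $d=D-1,D-2,\ldots,1$, always with the same $L$ and with $p=N-2^{d+1}$. The first round has $p=0$, and round $d$ ends with $i(G)\equiv a\pmod{2^{N-2^d}}$, which is the hypothesis of the next round. The final graph has $N+D(D-1)=n$ vertices and satisfies $i(G)\equiv a\pmod{2^{N-2}}$. As $a$ was arbitrary,
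\[
\cNi(n)\ge 2^{N-2}=2^{n-(D^2-D+2)}\ge 2^{n-\log^2 n}.\qedhere
\]
\end{proof}

\begin{remark}
The special form of $n$ is only a convenience. For arbitrary $N$, use in each round the largest $d\ge 1$ with $p+2^{d+1}\le N$. No $d$ occurs more than twice and the process ends with $p\ge N-3$. By monotonicity, $\cNi(n)\ge 2^{n-O(\log^2 n)}$ for all large $n$.
\end{remark}

\section{Sharpening the bounds}

In this section we prove Theorem~\ref{thm:sharp}. We assume that $n$ is large and write $\ell=\log n$.

\subsection{Reusing the addresses}

One set $R$ can serve $m$ blocks of digits if each block gets a further vertex of its own. These vertices play the role of the last clique in the construction of \cite[Section 5]{KN}.

\begin{lemma}\label{lem:multi}
Let $p\ge0$ and $d,m\ge1$ be integers and let $t=2^d$. Suppose that $G$ has an independent set of size at least $p+(m+2)t$, and that $a\equiv i(G)\pmod{2^p}$. Then $G$ has an extension $G'$ by $2d+m$ vertices with $i(G')\equiv a\pmod{2^{p+mt}}$.
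\end{lemma}

\begin{proof}
In the independent set, choose disjoint subsets $P,Q,W_0,\ldots,W_{d-1}$ and $\{v_0,\ldots,v_{t-1}\}$ with $|P|=p$, $|Q|=(m-1)t$ and $|W_k|=2^k+1$. Their union $L$ has $p+(m+1)t+d-1$ vertices, so this is possible. Take $R$ and the sets $S_j$ as before. Add $R$ and a clique $Z=\{z_0,\ldots,z_{m-1}\}$, with no edges between them. Join all new vertices to $V(G)\setminus L$, and join
\begin{itemize}
\itemsep0em
\item $y_k$ to all of $W_k$, and $x_k$ to one vertex of $W_k$;
\item $v_j$ to all of $Z\cup(R\setminus S_j)$;
\item $z_h$ to all but $ht$ vertices of $Q$.
\end{itemize}
Again $i(G')\equiv a\pmod{2^p}$ by \eqref{eq:sum}.

Consider deleting an edge $z_hv_j$, possibly after other edges of this type have been deleted. This doubles exactly the terms of \eqref{eq:sum} belonging to the sets $\{z_h\}\cup S$ with $S\subseteq S_j$. Before the deletion, every $v_{j'}$ has a neighbour in $\{z_h\}\cup S_j$, so $f(\{z_h\}\cup S_j)=p+ht+j$. If $S\subsetneq S_j$, then some $W_k$ has no neighbours in $\{z_h\}\cup S$ at all, so $f(\{z_h\}\cup S)$ is larger. The deletion thus increases $i(G')$ by an odd multiple of $2^{p+ht+j}$, and we can correct the digits $p,\ldots,p+mt-1$ in this order.
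\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, lower bound]
Let $N=n-\lceil 5\ell^2/\log\ell\rceil$ and let $a$ be any integer. Start from the edgeless graph on $N$ vertices, with $p=0$. While $q:=N-p$ is at least $2\ell$, apply Lemma~\ref{lem:multi} with the largest $t=2^d\le q/\ell$ and with $m=\lfloor q/t\rfloor-2$, and then increase $p$ by $mt$.

Each round adds $2d+m\le 4\ell$ vertices and replaces $q$ by a positive integer less than $3t\le 3q/\ell$. So there are at most $\ell/\log(\ell/3)$ rounds. The order of the final graph is therefore at most $n$, and it does not depend on $a$. At the end $p>N-2\ell$, so monotonicity gives $\cNi(n)\ge 2^{N-2\ell}$.
\end{proof}

\subsection{A sparse range of degrees}

For the upper bound we allow a larger vertex cover than in Section 3, and show that the leading digits of $i(G)$ are then determined by little information.

\begin{proof}[Proof of Theorem \ref{thm:sharp}, upper bound]
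Let $J=\lfloor \ell/(10\log\ell)\rfloor$ and $s=\lfloor J\ell/8\rfloor$. Then $s=\Theta(\ell^2/\log\ell)$ and $2s\le\ell^2$. By Observation~\ref{obs:cover}, it suffices to show that the $n$-vertex graphs $G$ with a vertex cover $C$ of size $2s$ give at most $J\cdot 2^{n-\sqrt n/2}$ values of $i(G)$.

Let $L=V(G)\setminus C$, and let the \textit{weight} of a vertex of $C$ be its number of neighbours in $L$. Put $\theta_j=\ell^{5j}\sqrt n$, so that $\sqrt n\le\theta_j\le n$ for $0\le j\le J$. For some $1\le j\le J$, at most $2s/J\le\ell/4$ vertices of $C$ have weight in $(\theta_{j-1},\theta_j]$. We fix $j$, write $\theta=\theta_j$, and count the values arising from graphs for which this $j$ works.

Call a vertex of $C$ \textit{light}, \textit{medium} or \textit{heavy} if its weight is below, in or above this interval, respectively. Let $H$ be obtained from $G$ by deleting the heavy vertices. An independent set containing a heavy vertex has at most $2^{|C|}$ possible intersections with $C$, each of which extends into $L$ in at most $2^{|L|-\theta}$ ways. Hence
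\begin{equation}\label{eq:close}
0\le i(G)-i(H)\le 2^{n-\theta}.
\end{equation}

Let $A$ be the set of vertices of $L$ with a light neighbour, so $|A|\le\ell^2\theta_{j-1}=\theta/\ell^3$. Up to isomorphism, $H$ is determined by
\begin{itemize}
\itemsep0em
\item the numbers of light and of medium vertices, and $|A|$: at most $(n+1)^3$ choices;
\item its edges inside $C\cup A$: at most $2^{\ell^2(\ell^2+\theta/\ell^3)}$ choices;
\item for each set of medium vertices, the number of vertices of $L\setminus A$ with this neighbourhood in $H$: at most $(n+1)^{n^{1/4}}$ choices.
\end{itemize}
Since $\theta\ge\sqrt n$, this leaves at most $2^{\theta/3}$ possibilities for $i(H)$. By \eqref{eq:close}, there are at most $2^{\theta/3}(2^{n-\theta}+1)\le 2^{n-\sqrt n/2}$ possibilities for $i(G)$. Summing over $j$ finishes the proof.
\end{proof}

\section{Concluding remarks}

In \cite[Section 7]{KN}, every $n$-vertex graph $G$ is turned into a subset of $\mathbb{F}_2^n$ of size $2^n-i(G)$ that meets no $3$-dimensional affine subspace in exactly one point. By Theorem~\ref{thm:sharp}, such subsets have at least $2^{n-O(\log^2 n/\log\log n)}$ different sizes for all large $n$, and this construction cannot give more, apart from the implied constant.

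We have not tried to optimise the constants in Section 6, which leaves the following question.

\begin{problem}
Does $\dfrac{\log\log n}{\log^2 n}\cdot\log\dfrac{2^n}{\cNi(n)}$ converge as $n\to\infty$, and if so, to what limit?
\end{problem}

\end{document}
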